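\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\calH{\mathcal{H}}
\newcommand\A{\mathcal{A}}
\newcommand\Sph{\mathcal{S}^{n-1}}
\newcommand\Mdf{\mathcal{M}_{\rm df}}
\newcommand\eps{\varepsilon}
\newcommand\LL{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\begin{center}
{\LARGE Relaxation of dislocation line tension by convexification: exact formulas and optimal networks\\[5mm]}
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}{0.85\textwidth}\small
Abstract: The relaxed energy of a dislocation is the $\calH^1$-elliptic envelope of the line tension, an infimum over all networks with multiplicities in a lattice. We prove that for every continuous line tension of superlinear growth, and hence for every linearly elastic crystal, this envelope equals the convex envelope on a sublattice of finite index and exceeds it by a bounded amount elsewhere. On the sublattice the cell problem thus becomes a finite-dimensional convex problem, and it is solved by an explicit periodic network. For fcc and bcc crystals with isotropic elasticity the sublattice contains all even Burgers vectors, and on their principal slip planes the two envelopes agree everywhere. A parity example shows that in general the error does not vanish, even for large Burgers vectors. The main tool is a graph dual to a periodic arrangement of hyperplanes.
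\end{minipage}
\end{center}

\section{Introduction}
A dislocation in a crystal is described by a curve $\gamma$ with tangent $\tau$ and by a Burgers vector $\theta$, which lies in a lattice $\Lambda$ and is conserved at junctions. To leading order its elastic energy is
\begin{equation*}
\int_\gamma\psi(\theta,\tau)\,d\calH^1 .
\end{equation*}
A line can lower this energy by splitting into several lines which zigzag and recombine on a fine scale. Conti, Garroni and Massaccesi \cite{CGMa} proved that the effect of all such microstructures is to replace $\psi$ by its $\calH^1$-elliptic envelope $\bar\psi$, the analogue for lines of the $BV$-elliptic envelope of \cite{AB}. It is $\bar\psi$ that appears in the line-tension limits of phase-field models \cite{CGMu11}, of linear and nonlinear elasticity \cite{CGO,GMS}, and of lattice models \cite{CGO24}.

The definition of $\bar\psi(b,t)$ involves networks of arbitrary complexity, and its value has been found only in special cases. For the density
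\begin{equation}\label{model}
\psi(b,t)=|b|^2+\eta(b\cdot t)^2,\qquad b\in\Z^n,\quad \eta\in[0,1],
\end{equation}
it was computed in \cite{CGMa} for multiples of $e_i$ and of $e_i\pm e_j$; for related constructions see \cite{CaG,CGl,CGO}. A general lower bound is $g(b\otimes t)$, where $g$ is the largest convex, positively one-homogeneous function of matrices lying below $\psi$. For \eqref{model} this is the bound of \cite[Proposition 4.1]{CGMa}, where it is suggested that the rearrangement behind it should be sharp. The function $g$ is also the macroscopic energy density obtained when the lattice spacing tends to zero \cite{CGMu17,FG}, and the one that enters strain-gradient plasticity \cite{CGMu23}. These homogenization theorems use a diverging number of lines, and do not determine $\bar\psi$ at any fixed Burgers vector.

The purpose of this paper is to show that convexification solves the cell problem itself. In Section \ref{sec:relax} we prove that if $\psi$ is continuous and superlinear in $b$, then there are an integer $k$ and a constant $C$ such that for all directions $t$
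\begin{equation}\label{intro}
\begin{aligned}
&\bar\psi(b,t)=g(b\otimes t)&&\text{for all }b\in k\Lambda,\\
&0\le\bar\psi(b,t)-g(b\otimes t)\le C&&\text{for all }b\in\Lambda .
\end{aligned}
\end{equation}
This covers every Bravais lattice, every elastic anisotropy and every dimension. The integer $k$ is explicit, and the optimal microstructure is a periodic network with a bounded number of segments per period. For lattices of rank at most three we also characterize the sets of elementary Burgers vectors for which one can always take $k=1$.

The difficulty is that $g$ only prescribes a list of Burgers vectors and segments, and gives no indication of how to connect them. In Section \ref{sec:graphs} we construct one finite graph which connects every such list. The construction is a weighted, periodic form of de Bruijn's dualization of a multigrid \cite{dB}. Edge-coloured graphs subject to similar linear conditions occur in the work of Engel, de Gaay Fortman and Schreieder on curves in abelian varieties \cite{EGS}. The case $k=2$ uses the double cover of a signed graph \cite{Za}, which is familiar from tropical Prym varieties \cite{RZ}. The form of \eqref{intro} recalls the comparison of integer and linear programs in \cite{Go}. For real multiplicities and for gradients, results of the type ``ellipticity implies convexity'' are due to Burago and Ivanov \cite{BI} and to Kirchheim and Kristensen \cite{KK}.

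Section \ref{sec:cubic} treats specific crystals. For isotropic elasticity with any Poisson ratio $\nu\in[-1,\frac12]$ one can take $k=2$ in the fcc and bcc lattices, and $k=1$ in their principal slip planes. For the planar model \eqref{model} the bound of \cite{CGMa} is sharp for all $b$ if $\eta\le\frac12$, but it is not sharp for $\eta=1$ and $b=(2,1)$. The same example shows that $k=2$ is optimal for fcc, and that the error in \eqref{intro} need not tend to zero as $b\to\infty$. We also obtain $k=1$ for fcc if $0\le\nu\le0.18$ and for bcc if $0\le\nu\le0.3$. These ranges are not claimed to be optimal, and in general we do not determine the exact value of the bounded error outside $k\Lambda$.

\section{Preliminary results on labelled graphs}\label{sec:graphs}
\subsection{Definitions and notation}
Throughout, $\Lambda$ is a lattice spanning $\R^m$, and $\A$ is a finite subset of $\Lambda\setminus\{0\}$ containing no two opposite vectors. A \emph{relation} is a vector $y\in\R^\A$ with $\sum_a y_a a=0$. If $\A$ spans $\R^m$, we denote by $D(\A)$ the least common multiple of the indices in $\Lambda$ of the sublattices generated by $m$ independent elements of $\A$. We call $\A$ \emph{unimodular} if $D(\A)=1$.

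Graphs are directed and may have loops and multiple edges. An edge $\ell$ goes from $\ell^-$ to $\ell^+$. A \emph{template of order $k$} for $\A$ is a finite graph whose edges carry labels $a_\ell\in\A$, with the following properties.
\begin{itemize}
\item[(T1)] At each vertex, the sum of the incoming labels equals the sum of the outgoing labels.
\item[(T2)] Each $a\in\A$ is the label of exactly $k$ edges.
\item[(T3)] For every relation $y$ there is a real function $x$ on the vertices such that $x(\ell^+)-x(\ell^-)=y_{a_\ell}$ for all edges $\ell$.
\end{itemize}
The existence of a template of order $k$ is unaffected by an injective linear map of the labels. It is also unaffected by replacing some $a$ with $-a$, since one can reverse the corresponding edges. Finally, it passes to subsets $\A'\subset\A$: one contracts all edges with labels outside $\A'$. This preserves (T1), and (T3) follows by extending a relation of $\A'$ by zero.

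\subsection{Existence}
\begin{theorem}[Existence]\label{th:template}
If $\A$ spans $\R^m$, then it has a template of order $k=(m-1)!\,D(\A)^m$.
\end{theorem}
\begin{proof}
We may assume $\Lambda=\Z^m$, and write $D=D(\A)$. To each $a\in\A$ we associate the family of hyperplanes $\{\phi\in\R^m: a\cdot\phi=j\}$, $j\in\Z$. Since $\A$ spans $\R^m$, these hyperplanes cut $\R^m$ into bounded convex polytopes, which meet face to face and which we call cells. The decomposition is locally finite and $\Z^m$-periodic.

\emph{Step 1: Weights.} For a facet $F$ contained in a hyperplane of the family $a$ we set
\[
w(F,a)=k\,\calH^{m-1}(F)/|a| .
\]
We claim that this is an integer. By Cramer's rule all vertices of cells lie in $D^{-1}\Z^m$. Triangulate $F$ using its vertices. The area of an $(m-1)$-simplex times its unit normal is a vector whose entries are, up to sign, the maximal minors of the matrix of its edge vectors divided by $(m-1)!$. Hence
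\[
\frac{w(F,a)}{D}\,a=(m-1)!\,D^{m-1}\calH^{m-1}(F)\frac{a}{|a|}\in\Z^m .
\]
If $d$ is the greatest common divisor of the entries of $a$, it follows that $w(F,a)d/D\in\Z$. Since $a$ belongs to an independent $m$-tuple in $\A$, the number $d$ divides $D$. This proves the claim.

\emph{Step 2: The graph.} We take the cells as vertices. If $F$ belongs to only one family $a$, we join the two adjacent cells by a bundle of $w(F,a)$ edges with label $a$, directed towards increasing $a\cdot\phi$. If $F$ belongs to $r>1$ families, which is possible only for parallel elements of $\A$, we insert $r-1$ auxiliary vertices and place the $r$ bundles in series, in a fixed order of $\A$. The template is the quotient of this graph by $\Z^m$.

\emph{Step 3: Verification.} Let $F$ be a facet of a cell $P$, with outer normal $n_F$. In each bundle belonging to $F$, the sum of the labels, counted positively in the direction away from $P$, is $k\calH^{m-1}(F)n_F$. This gives (T1) at the auxiliary vertices. It also gives (T1) at $P$, because $\sum_F\calH^{m-1}(F)n_F=0$ by the divergence theorem.

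Consecutive hyperplanes of the family $a$ have distance $1/|a|$. Their total area in the torus $\R^m/\Z^m$ is therefore $|a|$, and (T2) follows.

Given a relation $y$, we set
\[
x(P)=\sum_{a\in\A}\lfloor a\cdot\phi\rfloor\,y_a ,\qquad \phi\text{ in the interior of }P .
\]
On auxiliary vertices we change the integer parts one at a time. Along an edge with label $a$ the function $x$ increases by $y_a$. A translation by $j\in\Z^m$ changes it by $j\cdot\sum_a y_aa=0$. Thus $x$ is defined on the quotient, and (T3) holds.
\end{proof}

\subsection{Templates of order one and two}
The sets that occur in crystals admit much smaller templates.
\begin{lemma}\label{lem:signed}
Let $(\eps_{va})$ be a matrix with entries in $\{0,\pm1\}$ and columns indexed by $\A$. Assume that its rows span the space of relations, and that each column has exactly two nonzero entries. Then $\A$ has a template of order two. If the two entries of each column have opposite signs, it has a template of order one.
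\end{lemma}
\begin{proof}
The vertices are the pairs $(v,\sigma)$, where $v$ is a row and $\sigma=\pm1$. For each $a$ and each of the two orderings $(v,v')$ of the rows in which $a$ occurs, we draw an edge with label $a$ from $(v',-\eps_{v'a})$ to $(v,\eps_{va})$. Then (T2) holds with $k=2$. At $(v,\sigma)$ the incoming minus the outgoing labels sum to $\sigma\sum_a\eps_{va}a=0$, which is (T1). Every relation has the form $y_a=\sum_v\eps_{va}x_v$, and $x(v,\sigma)=\sigma x_v$ satisfies (T3).

If the signs are opposite, no edge changes $\sigma$, and the part of the graph with $\sigma=1$ contains each label exactly once.
\end{proof}

\begin{corollary}\label{cor:small}
\begin{enumerate}
\item If $m\le3$, every unimodular set has a template of order one.
\item The set
\[
\A_{\rm fcc}=\{2e_1,2e_2,2e_3\}\cup\{e_i\pm e_j:1\le i<j\le3\}
\]
has a template of order two, with 12 vertices and 18 edges.
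\end{enumerate}
\end{corollary}
\begin{proof}
(i): By adjoining coordinate vectors we may assume $m=3$. Consider first the six edge vectors $f_j-f_i$ of a tetrahedron $f_0,\dots,f_3$. The boundaries of its four coherently oriented faces span the three-dimensional space of relations, and each edge occurs in two of them with opposite signs. Hence Lemma \ref{lem:signed} applies. It remains to recall why, up to signs, every unimodular set is contained in such a set.

Choose coordinates with $e_1,e_2,e_3\in\A$. All minors of the matrix with columns $\A$ then lie in $\{0,\pm1\}$. In particular, for fixed $i\ne j$ the nonzero products $a_ia_j$, $a\in\A$, all have the same sign.

If some $a$ has three nonzero entries, we reflect the coordinates so that $a=(1,1,1)$. Then $\A\subset\pm\{0,1\}^3$. The three vectors with exactly two ones have determinant $\pm2$, so that one of them, say $e_1+e_3$, is missing. We take the tetrahedron $0,e_1,e_1+e_2,e_1+e_2+e_3$.

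Otherwise we reflect the coordinates so that neither $e_1+e_2$ nor $e_2+e_3$ belongs to $\pm\A$. If $e_1+e_3\in\pm\A$, then one of $e_1-e_2$, $e_2-e_3$ is missing, again because of a determinant $\pm2$. In that case we also reflect the first or the third coordinate, respectively. We then take the tetrahedron $0,e_1,e_2,e_3$.

(ii): For each ordered pair $i\ne j$ consider the relation
\[
2e_i-(e_i+e_j)-(e_i-e_j)=0 .
\]
Each of the nine vectors occurs in exactly two of these six relations. If a combination of them with coefficients $c_{ij}$ vanishes, the columns $e_i\pm e_j$ give $c_{ij}\pm c_{ji}=0$. The six relations are therefore independent and span the space of relations, which has dimension $9-3$.
\end{proof}

\section{Relaxation and convexification}\label{sec:relax}
\subsection{Main result}
Let $n\ge2$. A \emph{line tension} is a continuous function $\psi:\Lambda\times\Sph\to[0,\infty)$ with
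\[
\psi(0,t)=0,\qquad\psi(-b,-t)=\psi(b,t),\qquad\psi(b,t)\ge c|b|
\]
for some $c>0$. Functions of $t\in\Sph$ are extended to $\R^n$ by positive one-homogeneity. We denote by $\Mdf(\Omega)$ the set of divergence-free measures $\mu=\theta\otimes\tau\calH^1\LL\gamma$ in $\Omega$, where $\gamma$ is $1$-rectifiable with tangent $\tau$ and $\theta:\gamma\to\Lambda$ is integrable. Let $B$ be the open ball of radius $\frac12$ around the origin. The $\calH^1$-elliptic envelope of $\psi$ is
\begin{equation}\label{cell}
\bar\psi(b,t)=\inf\int_\gamma\psi(\theta,\tau)\,d\calH^1 ,
\end{equation}
where the infimum is over all $\mu\in\Mdf(B)$ which agree with $b\otimes t\calH^1\LL\R t$ outside a compact subset of $B$. We use the following facts from \cite[Theorem 3.1 and Lemma 3.2]{CGMa}.
\begin{itemize}
\item[(R1)] One has $\bar\psi\le\psi$. The function $\bar\psi$ is subadditive in its first argument and convex in its second.
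\item[(R2)] The functional $\int_\gamma\bar\psi(\theta,\tau)\,d\calH^1$ is weakly-$*$ lower semicontinuous on $\Mdf(B)$.
\end{itemize}

We call $\A$ an \emph{elementary set} for $\psi$ if for all $b\in\Lambda$ and $t\in\Sph$ there are $a_1,\dots,a_r\in\pm\A$ with
\begin{equation}\label{elem}
\sum_j a_j=b,\qquad\sum_j\psi(a_j,t)\le\psi(b,t) .
\end{equation}
Such a set generates $\Lambda$. It exists whenever $\min_t\psi(b,t)/|b|\to\infty$ as $b\to\infty$. Indeed, splitting $b$ along a basis of $\Lambda$ costs at most $C|b|$, so that one can take for $\pm\A$ the nonzero lattice points of a large ball.

Let $g$ be the largest convex, positively one-homogeneous function on $\R^{m\times n}$ with $g(b\otimes t)\le\psi(b,t)$ for all $b$ and $t$. Let $\psi_a$ be the convex envelope of $\psi(a,\cdot)$ on $\R^n$. If $\A$ is elementary, then
\begin{equation}\label{g}
g(A)=\min\Big\{\sum_{a\in\A}\psi_a(z_a):\ z_a\in\R^n,\ \sum_{a\in\A}a\otimes z_a=A\Big\}.
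\end{equation}
Indeed, the minimum exists by coercivity. It defines a convex, positively one-homogeneous function, which lies below $\psi$ by \eqref{elem}. It is at least $g$, because $g(a\otimes z)\le\psi_a(z)$. We call a minimizer an \emph{optimal decomposition} of $A$, and $\{a:z_a\ne0\}$ its \emph{support}.

\begin{theorem}[Convexification]\label{th:main}
Let $\psi$ be a line tension with an elementary set $\A$. Let $k$ be the order of any template for $\A$, for example $k=(m-1)!\,D(\A)^m$. Then the following hold for all $t\in\Sph$.
\begin{enumerate}
\item If $b\in k\Lambda$, then $\bar\psi(b,t)=g(b\otimes t)$.
\item For all $b\in\Lambda$,
\[
0\le\bar\psi(b,t)-g(b\otimes t)\le\frac k2\,\#\A\,\max_{\A\times\Sph}\psi .
\]
\item Assume that $\psi(a,\cdot)\in C^2(\Sph)$ for $a\in\A$. If $b=\sum_aq_aa$ with $q_a\in\Z$, and $(z_a)$ is an optimal decomposition of $b\otimes t$, then
\[
\bar\psi(b,t)-g(b\otimes t)\le C\sum_{a:\,q_a\notin k\Z}\frac1{1+|z_a|},
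\]
where $C$ depends only on $\psi$, $\A$ and $k$.
\end{enumerate}
\end{theorem}
By (iii), the error is $O(1/R)$ whenever $b$ is an integer combination of vectors $a$ with $|z_a|\ge R$. All upper bounds are given by a $t$-periodic network with at most $k\,\#\A$ segments per period. As usual, a segment stands for a fine zigzag if $\psi(a,\cdot)$ is not convex, and overlapping segments stand for parallel lines.

In the physical dimensions we can decide exactly when no sublattice is needed.
\begin{theorem}[Exactness]\label{th:unimod}
Let $m\le3$, and let $\A$ generate $\Lambda$. Then $\A$ is unimodular if and only if $\bar\psi(b,t)=g(b\otimes t)$ for all $b$, $t$ and all line tensions $\psi$ for which $\A$ is elementary.
\end{theorem}

\subsection{Proof of the upper bound}
The next proposition turns an algebraic decomposition into a network. The set $\A$ need not be elementary here.
\begin{proposition}\label{prop:network}
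Let $\A$ have a template of order $k$. Assume that
\[
b=\sum_aq_aa,\qquad b\otimes t=\sum_aa\otimes z_a ,
\]
with $q_a\in\Z$ and $z_a\in\R^n$, and let $s_a\in[0,1)$ be the fractional part of $q_a/k$. Then
\begin{equation}\label{upper}
\bar\psi(b,t)\le\sum_{a}\Big[s_a\,\psi_a\big(z_a+k(1-s_a)t\big)+(1-s_a)\,\psi_a\big(z_a-ks_at\big)\Big].
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: The network.} The vectors $y_a=(z_a-q_at)/k$ satisfy $\sum_aa\otimes y_a=0$. Applying (T3) to each of their $n$ components, we find points $x(v)\in\R^n$ with $x(\ell^+)-x(\ell^-)=y_{a_\ell}$.

Of the $k$ edges with label $a$, we assign to $ks_a$ the integer $j_\ell=\lfloor q_a/k\rfloor+1$, and to the others $j_\ell=\lfloor q_a/k\rfloor$. These $k$ integers sum to $q_a$. For each edge $\ell$ and each $j\in\Z$ we take the segment
\[
\text{from}\quad x(\ell^-)+jt\quad\text{to}\quad x(\ell^+)+(j+j_\ell)t
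\]
with multiplicity $a_\ell$. Let $\mu$ be the sum of the corresponding measures. For every vertex $v$ and every $j\in\Z$, each end of an edge at $v$ contributes exactly one end of a segment at $x(v)+jt$. By (T1), $\mu$ is divergence-free.

The segments belonging to $\ell$ have the vector $d_\ell=y_{a_\ell}+j_\ell t$. Writing $a=a_\ell$, this is $z_a/k+(1-s_a)t$ for the first group of edges and $z_a/k-s_at$ for the second. Therefore
\[
\sum_\ell a_\ell\otimes d_\ell=\sum_aa\otimes z_a=b\otimes t ,
\]
and $\sum_\ell\psi_{a_\ell}(d_\ell)$ is the right-hand side of \eqref{upper}.

\emph{Step 2: Passage to the limit.} Let $\mu_h$ be obtained by shrinking the network by the factor $1/h$, keeping the multiplicities. For $f\in C_c(\R^n)$ we have, as $h\to\infty$,
\[
\int f\,d\mu_h=\sum_\ell a_\ell\otimes d_\ell\;\frac1h\sum_{j\in\Z}\int_0^1f\Big(\frac{x(\ell^-)+jt+sd_\ell}h\Big)ds
\;\longrightarrow\; b\otimes t\int_\R f(st)\,ds .
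\]
Hence $\mu_h$ converges weakly-$*$ to $b\otimes t\calH^1\LL\R t$. For each $\ell$, at most $h+O(1)$ of the shrunken segments meet $B$. Using (R2), and subadditivity where segments overlap, we obtain
\[
\bar\psi(b,t)\le\sum_\ell\bar\psi(a_\ell,d_\ell) .
\]
By (R1) we have $\bar\psi(a,\cdot)\le\psi_a$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:main}]
We apply \eqref{upper} to an optimal decomposition. If $b\in k\Lambda$, we can choose all $q_a\in k\Z$. Then all $s_a$ vanish and the right-hand side is $g(b\otimes t)$. In general, the subadditivity of $\psi_a$ gives
\begin{equation}\label{gap}
\bar\psi(b,t)-g(b\otimes t)\le k\sum_as_a(1-s_a)\big(\psi(a,t)+\psi(a,-t)\big),
\end{equation}
which implies the upper bound in (ii).

For (iii), let $z\ne0$. By Carath\'eodory's theorem we can write $z=\sum_{j=0}^nz^j$ with $\psi_a(z)=\sum_j\psi(a,z^j)$ and $|z^0|\ge|z|/(n+1)$. Then, for all $u\in\R^n$,
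\[
\psi_a(z+u)-\psi_a(z)\le\psi(a,z^0+u)-\psi(a,z^0)\le\nabla\psi(a,z^0)\cdot u+C\frac{|u|^2}{|z|} .
\]
Here we used Taylor's formula if $|u|\le|z^0|/2$, and the Lipschitz continuity of $\psi(a,\cdot)$ otherwise. When this is inserted in \eqref{upper}, the linear terms cancel. Thus the term of \eqref{upper} belonging to $a$ exceeds $\psi_a(z_a)$ by at most $C/|z_a|$. The excess is also bounded as in \eqref{gap}, and vanishes if $s_a=0$. This proves (iii).
\end{proof}

\subsection{Proof of the lower bound}
A matrix $\xi\in\R^{m\times n}$ is a \emph{calibration} for $b\otimes t$ if
\begin{equation}\label{calib}
a\cdot\xi z\le\psi(a,z)\quad\text{for all }a\in\Lambda,\ z\in\R^n,\qquad b\cdot\xi t=g(b\otimes t).
\end{equation}
Every subgradient of $g$ at $b\otimes t$ has these properties. By \eqref{calib} we have $a\cdot\xi z\le\psi_a(z)$. Summing over $\A$ shows that every optimal decomposition of $b\otimes t$ obeys
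\begin{equation}\label{contact}
a\cdot\xi z_a=\psi_a(z_a)\qquad\text{for all }a\in\A .
\end{equation}
We prove the usual bound by calibration together with a refinement which detects the lattice.
\begin{lemma}\label{lem:lower}
One has $\bar\psi(b,t)\ge g(b\otimes t)$. Further, let $\Lambda'\subset\Lambda$ be a subgroup with $b\notin\Lambda'$, and let $\xi\in\R^{m\times n}$ and $\kappa\ge0$ be such that
\begin{equation}\label{parity}
\psi(a,\tau)\ge a\cdot\xi\tau+\kappa\,|\tau\cdot t|\,\mathbf 1_{\{a\notin\Lambda'\}}\qquad\text{for all }a\in\Lambda,\ \tau\in\Sph .
\end{equation}
Then $\bar\psi(b,t)\ge b\cdot\xi t+\kappa$.
\end{lemma}
\begin{proof}
Let $\mu$ be admissible in \eqref{cell}. Its difference from the straight line is divergence-free and compactly supported, so it annihilates the gradient of every smooth function. Linear functions give $\int_\gamma\theta\otimes\tau\,d\calH^1=b\otimes t$. The first assertion follows by integrating \eqref{calib}.

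Functions of $x\cdot t$ and the coarea formula give
\begin{equation}\label{slice}
\sum_{x\in\gamma,\ x\cdot t=s}\operatorname{sgn}(\tau(x)\cdot t)\,\theta(x)=b\qquad\text{for almost all }|s|<\tfrac12 .
\end{equation}
Hence almost every such slice contains a point with $\theta\notin\Lambda'$. By the coarea formula again, $\int_{\{\theta\notin\Lambda'\}}|\tau\cdot t|\,d\calH^1\ge1$. It remains to integrate \eqref{parity}.
\end{proof}
This completes the proof of Theorem \ref{th:main}. The existence of an elementary set cannot be dropped. For $\Lambda=\Z$ and $\psi(b,t)=|b|+|b|^{1/2}$, identity \eqref{slice} gives $\bar\psi=\psi$, whereas $g(b\otimes t)=|b|$.

\begin{corollary}\label{cor:local}
Let $m\le3$ and $b\in\Lambda$. If some optimal decomposition of $b\otimes t$ has its support in a unimodular set, then $\bar\psi(b,t)=g(b\otimes t)$.
\end{corollary}
\begin{proof}
A unimodular set generates $\Lambda$, and it has a template of order one by Corollary \ref{cor:small}(i). We apply Proposition \ref{prop:network} to this set, and then Lemma \ref{lem:lower}.
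\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unimod}]
One implication is Corollary \ref{cor:local}. For the other, let $a_1,\dots,a_m\in\A$ be independent and generate a proper sublattice $\Lambda'$. Let $c_a=1$ for these vectors and $c_a=M\ge1$ for the remaining ones, and set
\[
\psi(b,t)=\min\Big\{\sum_ac_a|q_a|:\ q_a\in\Z,\ \sum_aq_aa=b\Big\}.
\]
Then $\A$ is elementary for $\psi$. Fix $b\notin\Lambda'$. Lemma \ref{lem:lower} with $\xi=0$ gives $\bar\psi(b,t)\ge M$. On the other hand $b$ is a real combination of $a_1,\dots,a_m$, so that $g(b\otimes t)$ is bounded independently of $M$.
\end{proof}

\section{Explicit relaxation in cubic crystals}\label{sec:cubic}
\subsection{Line energy and elementary Burgers vectors}
In linear elasticity the line tension has the form
\begin{equation}\label{K}
\psi(b,t)=b\cdot K(t)b ,
\end{equation}
where $K$ is continuous, even, symmetric and positive definite \cite{CGO}. Theorem \ref{th:main} therefore applies to every elastic crystal. In this section we assume in addition that
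\begin{equation}\label{cond}
\text{for each $t$, the eigenvalues of $K(t)$ differ by a factor of at most $2$.}
\end{equation}
For an isotropic material one has, up to a constant factor,
\begin{equation}\label{iso}
\psi(b,t)=|b|^2-\nu(b\cdot t)^2 ,
\end{equation}
and \eqref{cond} holds for all Poisson ratios $\nu\in[-1,\frac12]$. On the planar square lattice, \eqref{iso} is equivalent to \eqref{model} with $\eta=\nu/(1-\nu)$ if $\nu\ge0$, and with $\eta=-\nu$ if $\nu<0$, see \cite[Section 4.1]{CGMa}.

The fcc lattice consists of the points of $\Z^3$ with even coordinate sum. The bcc lattice consists of those whose three coordinates have the same parity. It is generated by the four vectors $v_0,\dots,v_3\in\{\pm1\}^3$ whose coordinates have product $1$. These satisfy $\sum_iv_i=0$ and $v_i\cdot v_j=-1$ for $i\ne j$.

We call a planar lattice \emph{triangular} if it is generated by the sides of a triangle all of whose angles are at most $\arccos\frac13$. This includes the hexagonal lattice of the $\{111\}$ planes of fcc and of the basal planes of hcp. It also includes the lattice of the $\{110\}$ planes of bcc, which is generated by $(1,1,1)$ and $(1,1,-1)$.

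\begin{lemma}\label{lem:elem}
Assume \eqref{K} and \eqref{cond}. The following sets are elementary:
\begin{enumerate}
\item $\A_{\rm fcc}$ for the fcc lattice;
\item $\A_{\rm bcc}=\{v_0,\dots,v_3,2e_1,2e_2,2e_3\}$ for the bcc lattice;
\item $\A_{\rm sq}=\{e_1,e_2,e_1\pm e_2\}$ for $\Z^2$;
\item the three sides of the generating triangle for a triangular lattice.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,y$ be unit vectors with $x\cdot y\ge\frac13$, and let $\lambda$ be the least eigenvalue of $K=K(t)$. Then
\[
4\,x\cdot Ky\ge\lambda|x+y|^2-2\lambda|x-y|^2=\lambda(6\,x\cdot y-2)\ge0 .
\]
Hence $\psi(x,t)+\psi(y,t)\le\psi(x+y,t)$ for any two nonzero lattice vectors whose angle has cosine at least $\frac13$, and both are shorter than $x+y$. By induction on the length, it suffices to split in this way each nonzero $b$ which is not, up to sign, in the given set. In (i)--(iii) we may assume that the coordinates of $b$ are nonnegative and nonincreasing.

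(i): If $b_2=0$, then $b$ is a multiple of $2e_1$. Otherwise take $x=e_1+e_2$ and $y=b-x$. With $s=x\cdot y=b_1+b_2-2\ge1$ we have $b_3\le s$ and $|y|^2\le2s^2$, so the cosine is at least $\frac12$.

(ii): If $b_3\ge1$, take $x=(1,1,1)$; the cosine is at least $1/\sqrt3$. If $b_3=0$ and $b_1\ge4$, take $x=2e_1$; it is at least $1/\sqrt5$. For $(2,2,0)=(1,1,1)+(1,1,-1)$ it equals $\frac13$.

(iii): Here $b_1\ge2$, and $x=e_1$ gives at least $1/\sqrt5$.

(iv): The three sides and their opposites cut the plane into six sectors, whose openings are the angles of the triangle. Each $b$ is a nonnegative integer combination of the two vectors bounding its sector.
\end{proof}

\subsection{Even Burgers vectors and slip planes}
\begin{theorem}[Cubic crystals]\label{th:cubic}
Assume \eqref{K} and \eqref{cond}, and let $\A$ be as in Lemma \ref{lem:elem}.
\begin{enumerate}
\item If $\Lambda$ is the fcc, the bcc or the square lattice, then $\bar\psi(b,t)=g(b\otimes t)$ for all $b\in2\Lambda$, and for all $b\in\Lambda$
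\[
0\le\bar\psi(b,t)-g(b\otimes t)\le\max_{a\in\A}\psi(a,t).
\]
\item If $\Lambda$ is triangular, then $\bar\psi(b,t)=g(b\otimes t)$ for all $b\in\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
The linear map which sends $v_0,v_1,v_2,v_3$ to $e_1+e_2$, $e_1-e_2$, $-e_1+e_3$, $-e_1-e_3$ embeds $\A_{\rm bcc}$ in $\pm\A_{\rm fcc}$. The map $e_1\mapsto e_1+e_2$, $e_2\mapsto e_1-e_2$ does the same for $\A_{\rm sq}$. By Corollary \ref{cor:small}(ii), all three sets have templates of order two, and Theorem \ref{th:main}(i) applies. In each case every nonzero class of $\Lambda/2\Lambda$ contains an element of $\A$. We can therefore write $b=\sum_aq_aa$ with at most one odd $q_a$, and \eqref{gap} gives the stated bound. Assertion (ii) follows from Theorem \ref{th:unimod}.
\end{proof}

\subsection{Explicit relaxation for all $b$}
The sets $\A_{\rm sq}$, $\A_{\rm fcc}$ and $\A_{\rm bcc}$ are not unimodular. We now show that $\bar\psi=g$ nevertheless holds for all $b$ if the dependence on the direction is moderate. For the square lattice we use the fact that $b\otimes t$ has rank one.

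\begin{proposition}\label{prop:square}
Let $n=2$, and let $\psi$ be given by \eqref{model} with $0\le\eta\le\frac12$. Then for all $b\in\Z^2$ and all $t$
\[
\bar\psi(b,t)=g(b\otimes t)=\min_{\substack{z\in\R^2\\ \sigma=\pm1}}\big\{\psi(e_1,b_1t-z)+\psi(e_2,b_2t-\sigma z)+\psi(e_1+\sigma e_2,z)\big\}.
\]
\end{proposition}
\begin{proof}
Here $\psi_a=\psi(a,\cdot)$, by \cite[Lemma 4.2]{CGMa}. By Corollary \ref{cor:local} it suffices to show that the support of an optimal decomposition cannot contain both $e_1+e_2$ and $e_1-e_2$. Assume that it does. Let $\xi$ be a calibration, and write $p_a=\xi^Ta$, $p_i=p_{e_i}$ and $p_\pm=p_1\pm p_2$. By \eqref{calib} and \eqref{contact},
\begin{equation}\label{pbounds}
|p_1|,\,|p_2|\le\tfrac32,\qquad|p_\pm|\ge2 .
\end{equation}
In particular $p_1$ and $p_2$ are independent. The parallelogram law gives $|p_\pm|^2\le5$ and $|p_i|^2\ge\frac74$.

\emph{Step 1: The vectors $p_a$ are well separated.} Let $x=|p_1|$ and $r=|p_+|$. From $|p_-|\ge2$ we get $|p_2|^2\ge\frac12r^2+2-x^2$, and hence
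\[
\cos\angle(p_1,p_+)\le\frac xr+\frac{r^2-4}{4xr}\le\frac{r^2+5}{6r}\le\frac34 .
\]
Here we used that the second expression increases with $x\in[\frac{\sqrt7}2,\frac32]$, and that $2\le r\le\sqrt5$. By the symmetry of \eqref{pbounds}, any two consecutive vectors of the cyclically ordered list $p_1,p_+,p_2,-p_-,-p_1,\dots$ form an angle of at least $\arccos\frac34>41^\circ$.

\emph{Step 2: Each $z_a$ is close in direction to $p_a$.} If $z_a\ne0$, then $p_a=\nabla\psi(a,z_a)$ by \eqref{calib} and \eqref{contact}. Let $\delta_a$ be the angle between $p_a$ and $z_a$, and let $u=\psi(a,z_a/|z_a|)/|a|^2\in[1,1+\eta]$. Differentiating \eqref{model} gives
\[
|p_a|\cos\delta_a=|a|^2u,\qquad
\tan^2\delta_a=\frac{4(u-1)(1+\eta-u)}{u^2}\le\frac{(u-1)(6-4u)}{u^2}\le\frac16 ,
\]
where the last inequality is $(5u-6)^2\ge0$. For $a=e_1\pm e_2$ we even have $\tan^2\delta_a<\frac19$. Otherwise $|p_a|^2\le5$ would give $u^2\le\frac98$, hence $u<\frac{17}{16}$ and $\tan^2\delta_a\le\frac7{64}<\frac19$.

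\emph{Step 3: Conclusion.} We have $\arctan\frac13+\arctan\frac1{\sqrt6}<41^\circ$. Therefore the nonzero vectors $\pm z_a$ have distinct directions, in the same cyclic order as the corresponding $\pm p_a$. For distinct $a,a'$ in the support, $\det(z_a,z_{a'})$ is thus nonzero and has the sign of $\det(p_a,p_{a'})=\det\xi\,\det(a,a')$. By the Cauchy--Binet formula,
\[
0=\det(b\otimes t)=\sum_{\{a,a'\}}\det(a,a')\det(z_a,z_{a'})\ne0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:fcc}
Let $\Lambda$ be the fcc lattice. Assume \eqref{K} and $\lambda|b|^2\le\psi(b,t)\le L|b|^2$ for all $b$ and $t$, with $L^2<\frac32\lambda^2$. Then $\bar\psi(b,t)=g(b\otimes t)$ for all $b$ and $t$. This applies to \eqref{iso} for $0\le\nu\le0.18$.
\end{proposition}
\begin{proof}
Let $\xi$ be a calibration, let $p_i=\xi^Te_i$, and let $S\subset\A_{\rm fcc}$ be the support of an optimal decomposition. From $|p_i\pm p_j|\le2L$ we get $|p_i|^2+|p_j|^2<6\lambda^2$ for $i\ne j$. By \eqref{contact}, $|\xi^Ta|\ge\lambda|a|^2$ for $a\in S$.

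If $S$ contains no $2e_i$, it consists of edge vectors of the tetrahedron $0$, $e_1+e_2$, $e_1+e_3$, $e_2+e_3$. Otherwise, say $2e_1\in S$. Then $|p_1|^2\ge4\lambda^2$, and hence $|p_2|^2,|p_3|^2<2\lambda^2$. It follows that $2e_2,2e_3\notin S$. By the parallelogram law one of $e_2\pm e_3$, say $e_2-e_3$, is also missing. Then $S$ consists of edge vectors of the tetrahedron $0$, $2e_1$, $e_1+e_2$, $e_1-e_3$. The edge vectors of either tetrahedron form a unimodular set, and Corollary \ref{cor:local} applies.
\end{proof}

For the bcc lattice the convex problem can be solved in closed form, in terms of the Selling parameters of $K(t)$, see \cite{CS}.
\begin{proposition}\label{prop:bcc}
Let $\Lambda$ be the bcc lattice, and let $\psi$ be given by \eqref{iso} with $0\le\nu\le0.3$. Then for $b=\sum_i\beta_iv_i$ with $\beta_i\in\Z$,
\[
\bar\psi(b,t)=g(b\otimes t)=\sum_{0\le i<j\le3}|\beta_i-\beta_j|\,\big(1+\nu(v_i\cdot t)(v_j\cdot t)\big).
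\]
\end{proposition}
\begin{proof}
We may assume $\beta_0\ge\dots\ge\beta_3$. For a set $E$ of pairs of indices let
\[
Q_E(z)=\sum_{ij\in E}(v_i\cdot z)(v_j\cdot z),\qquad w_E(z)=\#E\,|z|+\nu\,Q_E(z)/|z| .
\]
The set $\pm\A_{\rm bcc}$ consists of the nonzero sums $v_S=\sum_{i\in S}v_i$. Since $v_S=-\sum_{j\notin S}v_j$, we have $\psi(v_S,\cdot)=\sum_{i\in S,j\notin S}w_{ij}$. Splitting $b=\sum_{l=0}^2(\beta_l-\beta_{l+1})v_{\{0,\dots,l\}}$ shows that $\bar\psi$ is at most the stated sum.

For the lower bound on $g$, define $\xi$ by
\[
\xi^T\sum_i\alpha_iv_i=\sum_{i<j}(\alpha_i-\alpha_j)\nabla w_{ij}(t).
\]
Then $b\cdot\xi t$ is the stated sum. By \eqref{g} it suffices to prove $v_S\cdot\xi\tau\le\psi(v_S,\tau)$ for all $S$ and all $|\tau|=1$. We divide the pairs with $i\in S$, $j\notin S$ into the set $P$ of those with $i<j$ and the set $N$ of the others. The inequality becomes
\begin{equation}\label{PN}
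\Delta_P(\tau)+\Delta_N(-\tau)\ge0,\qquad\text{where }\Delta_E(\tau)=w_E(\tau)-\nabla w_E(t)\cdot\tau .
\end{equation}
Let $x=(1-t\cdot\tau)/2\in[0,1]$, and write $\tau-t=2\sqrt x\,e$ with $|e|=1$ and $(e\cdot t)^2=x$. A direct computation gives
\[
\Delta_E(\tau)=2x\big[\#E+\nu\big(2Q_E(e)-Q_E(t)\big)\big].
\]
The matrix $2e\otimes e-t\otimes t$ has the eigenvalues $0$ and $(1\pm R)/2$, where $R=\sqrt{9-8x}\in[1,3]$. If the extreme eigenvalues of $Q_E$ are $-c\pm d$, it follows that
\[
\Delta_E(\tau)\ge2x\,h_E(R),\qquad h_E(R)=\#E-\nu(c+dR).
\]
If one of $P$, $N$ is empty, the other has $Q_E(z)=-(v_S\cdot z)^2$ and $c=d=\#E/2$, so that $h_E\ge0$. Otherwise $P$ and $N$ are paths in the complete graph on $\{0,1,2,3\}$, with lengths $(2,1)$, $(3,1)$ or $(2,2)$ up to order. For paths of length $1$, $2$, $3$ one finds
\[
(c,d)=(\tfrac12,\tfrac32),\qquad(1,\sqrt3),\qquad(1,\sqrt5).
\]
In the first two cases $Q_E$ is a product of two linear forms. In the third it is $(z_1+z_3)^2-4z_1^2-z_2^2$, up to a symmetry of the cube. Thus $h_E\ge0.85-0.45R$ for length $1$, and $h_E\ge1.7-0.52R>0$ for lengths $2$ and $3$.

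Up to exchanging $P$ with $N$ and $\tau$ with $-\tau$, only the case $\#N=1$ remains. Replacing $\tau$ by $-\tau$ changes $x$ to $1-x$. Using $\sqrt{9-8x}\le3-\frac43x$ and $\sqrt{1+8x}\le\frac54+2x$, we see that half the left-hand side of \eqref{PN} is at least
\[
x(0.14+0.69x)+(1-x)(0.28-0.9x)=1.59x^2-1.04x+0.28>0 .\qedhere
\]
\end{proof}

\subsection{A parity obstruction}
We finally show that the restriction to even Burgers vectors in Theorem \ref{th:cubic}(i) is needed, and that the error in Theorem \ref{th:main}(ii) need not tend to zero.
\begin{proposition}\label{prop:gap}
There is $\eps_0>0$ such that the following hold for all integers $j\ge1$.
\begin{enumerate}
\item On the fcc lattice let $\psi(b,t)=2|b|^2-(b\cdot t)^2$, which corresponds to $\nu=\frac12$. For $b=(2j+1,1,0)$ and $t=e_1$,
\[
\bar\psi(b,t)=4j+3\ge g(b\otimes t)+2\eps_0 .
\]
\item Let $\psi$ be given by \eqref{model} with $n=2$ and $\eta=1$. For $b=(j+1,j)$ and $t=(1,-1)/\sqrt2$,
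\[
\bar\psi(b,t)=2j+\tfrac32\ge g(b\otimes t)+\eps_0 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: The value of $\bar\psi$ in (i).} The splitting $b=j\cdot2e_1+(e_1+e_2)$ costs $4j+3$. For the converse we apply Lemma \ref{lem:lower} with $\xi=\operatorname{diag}(2,-2,0)$, $\Lambda'=\{a:a_2\text{ even}\}$ and $\kappa=1$. We must check that
\begin{equation}\label{check}
2|a|^2-(a\cdot\tau)^2\ge2a_1\tau_1-2a_2\tau_2+|\tau_1|\,\mathbf 1_{\{a_2\text{ odd}\}} .
\end{equation}
The left-hand side is at least $|a|^2$. This settles $a=\pm2e_i$. It also settles $|a|^2\ge6$, since then $|a|^2\ge2|a|+1$. Both sides of \eqref{check} are invariant under changing the signs of $a_i$ and $\tau_i$ together, so three vectors remain. We use that $2|y|(1+|x|)\le\frac32\sqrt3<\frac{11}4$ whenever $x^2+y^2\le1$. The left-hand side of \eqref{check} minus the right-hand side is at least
\[
\begin{array}{ll}
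(1-\tau_1)(3+2\tau_2)&\text{if }a=e_1+e_2,\ \tau_1\ge0,\\[1mm]
3+|\tau_1|+2\tau_2(1+|\tau_1|)&\text{if }a=e_1+e_2,\ \tau_1<0,\\[1mm]
3-2\tau_1(1+\tau_3)&\text{if }a=e_1+e_3,\\[1mm]
3+\tau_1^2-|\tau_1|+2\tau_2(1-\tau_3)&\text{if }a=e_2+e_3 .
\end{array}
\]
All four expressions are nonnegative. Hence $\bar\psi(b,t)\ge2(2j+1)+1$.

\emph{Step 2: The bound on $g$.} For $j=1$ and any $d\in\R^3$,
\[
b\otimes e_1=2e_1\otimes(e_1+d)+(e_1+e_2)\otimes(e_1-2d)+2e_2\otimes d .
\]
We have $\nabla\psi(2e_1,e_1)=(4,0,0)$ and $\nabla\psi(e_1+e_2,e_1)=(3,-2,0)$. For $d=s(\sin\delta,-\cos\delta,0)$ with $s>0$, this decomposition therefore costs
\[
7+s\big(4-4\cos\delta+4\sin^2\delta-2\sin\delta\big)+O(s^2).
\]
The bracket is negative for small $\delta>0$, so that $2\eps_0=7-g(b\otimes e_1)$ is positive. For $j>1$ we add $j-1$ copies of $2e_1\otimes e_1$, each of cost $4$.

\emph{Step 3: Proof of (ii).} Both steps remain valid if $a$ and $\tau$ are restricted to the plane $\{x_3=0\}$. There the lattice is the square lattice generated by $e_1\pm e_2$, and $\psi(a,\tau)=|a|^2+(a^\perp\cdot\tau)^2$. We write $a^\perp/\sqrt2$ and $\tau$ in the orthonormal basis $(e_1\pm e_2)^\perp/\sqrt2$. This turns $\psi$ into twice \eqref{model} with $\eta=1$. It turns $b$ into $(j+1,j)$ and $e_1$ into $\pm(1,-1)/\sqrt2$.
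\end{proof}
The decomposition in Step 2 uses a reaction between two lines with Burgers vector $e_1+e_2$, and only one such line is available. By Theorem \ref{th:cubic}, doubling $b$ removes this obstruction and all others.

\end{document}
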